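\documentclass[a4paper,10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bD}{\mathbb D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\vM}{\check{\mathcal M}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\tV}{\widetilde V}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\FL}{FL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ad}{ad}
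\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\MHM}{MHM}

\begin{document}
\title{Holonomic tautological systems of linear free divisors\\ underlie mixed Hodge modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the tautological system of a reductive linear free divisor underlies a complex mixed Hodge module if and only if it is holonomic and its parameter is real. No finiteness of orbits and no non-resonance condition is assumed. For strongly Euler homogeneous divisors, a class containing all quiver linear free divisors, we prove holonomicity for all but finitely many values of the homogeneity parameter. For these divisors we also determine the integer parameters at which there is a rational mixed Hodge module.
\end{abstract}

\section{Introduction}

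This paper is about the Hodge theory of \emph{tautological systems}. These are $\cD$-modules built from a representation of an algebraic group, an invariant subvariety and a character of the Lie algebra \cite{Hot98}. For a torus they are the GKZ-systems, on which Reichelt \cite{Rei14} constructed mixed Hodge module structures for suitable parameters. Projective homogeneous spaces are treated in \cite{GRSSW,GRSW26}. We deal with the systems that Narv\'aez Macarro and Sevenheck \cite{NS19} attached to linear free divisors.

Let $D=\{h=0\}\subset V=\C^n$ be a reductive linear free divisor \cite{BM06,GMS11}. Thus the identity component $G$ of the stabilizer of $D$ in $\mathrm{Gl}(V)$ is reductive of dimension $n$, and $U=V\setminus D$ is an orbit. We view the Lie algebra $\fg$ as a space of linear vector fields. The determinant of a basis of $\fg$ is the reduced equation $h$. Put $\theta(\delta)=\delta(h)/h\in\C$ for $\delta\in\fg$. On $\tV=\C_{w_0}\times V$ we consider, for any character $\beta$ of $\fg$, the module
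\[
\vM(\beta)=\frac{\cD_{\tV}}{\cD_{\tV}(h-w_0^n)+\sum_{\delta\in\fg}\cD_{\tV}\big(\widetilde\delta-\beta(\delta)\big)},
\qquad \widetilde\delta=\delta+\frac{\theta(\delta)}{n}\,w_0\partial_{w_0}.
\]
The tautological system is its Fourier--Laplace transform $\cM(\beta)=\FL(\vM(\beta))$. We call $\beta$ \emph{real} if it is a real linear combination of differentials of algebraic characters of $G$. For a number $\beta_0\in\C$ we abbreviate $\cM(\beta_0\theta/n)$ to $\cM(\beta_0)$, and likewise for $\vM$. This is the system studied in \cite{NS19}, with base point on $\{h=1\}$.

Let $b_h$ be the Bernstein--Sato polynomial of $h$, and put
\[
c=\min\big(\Z\cap n\cdot\{\text{roots of }b_h\}\big).
\]
The main result of \cite[Theorem 4.6]{NS19} states that $\cM(\beta_0)$ underlies a mixed Hodge module if $D$ is strongly Koszul and $\beta_0$ is an integer smaller than $c$. The strong Koszul condition (SK) says that the stabilizer of $h$ has finitely many orbits in $D$. G\"orlach and Sevenheck \cite{GS25} strengthened this theorem by means of duality, obtaining a complex mixed Hodge module for all but finitely many real parameters. Our first result has no exceptional parameters, and it replaces (SK) by a condition which is also necessary.

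\begin{theorem}[see Theorem \ref{thm:main} below]\label{thm:A}
Let $D$ be any reductive linear free divisor and $\beta$ any character of $\fg$. Then $\cM(\beta)$ underlies a complex mixed Hodge module if and only if it is holonomic and $\beta$ is real. In particular, if $G$ has finitely many orbits, for instance under (SK), then $\cM(\beta)$ underlies a complex mixed Hodge module for every real $\beta$.
\end{theorem}

When there are infinitely many orbits, even regularity is part of the conclusion. It remains to decide when the system is holonomic, and when rational coefficients can be used. The divisor $D$ is \emph{strongly Euler homogeneous} if $\theta$ is non-zero on the isotropy algebra $\fg_x$ of every $x\in D$ \cite[Section 2]{GMS11}. This follows from (SK), which forces $\fg=\ker\theta+\fg_x$. It also holds for every quiver linear free divisor, tame or wild \cite[Theorem 1.4]{GMS11}.

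\begin{theorem}[see Theorem \ref{thm:rational} below]\label{thm:B}
Let $D$ be a strongly Euler homogeneous reductive linear free divisor. The set $E$ of those $\beta_0\in\C$ for which $\cM(\beta_0)$ is not holonomic is a finite subset of $\Q$, and it is empty under (SK). For $\beta_0\in\Z\setminus E$, the system $\cM(\beta_0)$ underlies a rational mixed Hodge module if and only if
\[
\beta_0<c\qquad\text{or}\qquad\beta_0\ge-2n-c.
\]
For the other integers it does not even underlie a real one.
\end{theorem}

Thus under (SK) the range of parameters is settled, both for complex coefficients and, at integer parameters, for rational ones. Without (SK) the set $E$ can be non-empty: for the product of the maximal minors of a $3\times4$ matrix we show that $E=\{-18,\dots,-7\}$. We do not know whether every reductive linear free divisor is strongly Euler homogeneous.

The constructions of \cite{NS19,GS25} identify $\vM(\beta)$ with a direct image from an open orbit, which is not possible for all parameters. We project to $V$ instead. This turns $\vM(\beta)$ into a sum of modules
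\[
\cP_\tau=\cD_V/I_\tau,\qquad I_\tau=\sum_{\delta\in\fg}\cD_V(\delta-\tau(\delta)),
\]
for characters $\tau$ of $\fg$. In Section \ref{sec:Spencer} we prove that a holonomic $\cP_\tau$ is always resolved by its Spencer complex, and that its class vanishes on the fixed locus of every non-trivial one-parameter subgroup. In Section \ref{sec:Hodge} we deduce that its composition factors are Hodge modules. We then assemble them by universal extensions, a method used for projective perverse sheaves on flag varieties in \cite[Section 4.5]{BGS96} and \cite{Sch11}. Section \ref{sec:Taut} returns to $\tV$, and Section \ref{sec:Euler} treats the strongly Euler homogeneous case.

We end this introduction with some conventions. Modules on a vector space are identified with their global sections. We write $f^+$ for the derived $\cO$-module inverse image and $\bD$ for holonomic duality. For a one-parameter subgroup $\nu$ of $G$, the field $\delta_\nu\in\fg$ is defined by $\delta_\nu(f)(w)=\frac{d}{dt}f(\nu(t)w)|_{t=1}$.

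Mixed Hodge modules are algebraic and graded-polarizable \cite{Sai90}. For complex coefficients, where monodromy eigenvalues may be any numbers of modulus one, see \cite{SS}, \cite[Section 3.2]{DS13} and \cite[Appendix A]{DV22}. We use the following standard facts.
\begin{itemize}
\item[(H1)] The six operations, nearby and vanishing cycles, and the logarithm of the unipotent part of the monodromy all lift to mixed Hodge modules. In the category of mixed Hodge structures, $\Ext^i=0$ for $i\ge2$.
\item[(H2)] If a $\cD$-module underlies a complex mixed Hodge module, then each composition factor $L$ underlies a pure one (see \cite[Proposition 1.13]{Del87} for variations). A polarization gives $L\cong\overline{\bD L}$, where the bar is complex conjugation of the associated perverse sheaf.
\item[(H3)] A regular connection of rank one underlies a complex Hodge module if and only if it is unitary.
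\end{itemize}

\begin{definition}
A holonomic module is \emph{of Hodge type} if each of its composition factors underlies a complex Hodge module.
\end{definition}

By (H1) and (H2), the cohomology modules of direct images, inverse images and exterior products of modules of Hodge type are again of Hodge type.

\section{Spencer complexes and holonomicity}\label{sec:Spencer}

Fix a character $\tau$ of $\fg$. The group $G$ acts on $\cD_V$ and on $\cP_\tau$, and the differential of the second action is left multiplication by $\delta-\tau(\delta)$. So every subquotient $N$ of $\cP_\tau$ is twisted equivariant (see \cite{Hot98}). That is, if $a:G\times V\to V$ is the action, then
\begin{equation}\label{eq:equiv}
a^+N\cong\cO_G^\tau\boxtimes N,
\end{equation}
where $\cO_G^\tau$ is the connection generated by the multivalued character with differential $\tau$. The restriction $\cP_\tau|_U$ is a regular connection of rank one, which pulls back to $\cO_G^\tau$ under the finite covering $G\to U$. Hence it is unitary exactly when $\tau$ is real.

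The Spencer complex $\Sp(\tau)$ has terms $\Sp_j(\tau)=\cD_V\otimes\bigwedge^j\fg$ for $0\le j\le n$. Its differential is
\begin{align*}
d(Q\otimes\delta_1\wedge\dots\wedge\delta_j)={}&\sum_i(-1)^{i-1}Q(\delta_i-\tau(\delta_i))\otimes\delta_1\wedge\cdots\widehat{\delta_i}\cdots\wedge\delta_j\\
&+\sum_{i<l}(-1)^{i+l}Q\otimes[\delta_i,\delta_l]\wedge\delta_1\wedge\cdots\widehat{\delta_i}\cdots\widehat{\delta_l}\cdots\wedge\delta_j,
\end{align*}
so that $H_0\Sp(\tau)=\cP_\tau$. Writing $\varepsilon_\delta$ for exterior multiplication by $\delta$, we have Cartan's formula
\begin{equation}\label{eq:Cartan}
(d\varepsilon_\delta+\varepsilon_\delta d)(Q\otimes\omega)=Q(\delta-\tau(\delta))\otimes\omega-Q\otimes\ad_\delta\omega.
\end{equation}
If there are infinitely many orbits, the symbols of a basis of $\fg$ do not form a regular sequence. The Koszul argument of \cite{NS19} then does not apply, and we use invariant operators in its place.

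\begin{lemma}\label{lem:homotopy}
For $P\in I_\tau^G$, the endomorphism $Q\otimes\omega\mapsto QP\otimes\omega$ of $\Sp(\tau)$ is homotopic to zero.
\end{lemma}

\begin{proof}
Let $\delta_1,\dots,\delta_n$ be a basis of $\fg$, and let $\iota_l$ be contraction with the $l$-th dual basis vector. As $G$ is reductive, we can write $P=\sum_iP_i(\delta_i-\tau(\delta_i))$ with $\sum_iP_i\otimes\delta_i$ invariant. Invariance means that
\[
\sum_i[\delta_l,P_i]\otimes\delta_i=\sum_iP_i\otimes[\delta_i,\delta_l]\qquad\text{for all }l.
\]
Put $k(Q\otimes\omega)=\sum_iQP_i\otimes\delta_i\wedge\omega$. Formula \eqref{eq:Cartan} gives
\[
(dk+kd)(Q\otimes\omega)=QP\otimes\omega-\sum_iQP_i\otimes\ad_{\delta_i}\omega+\sum_{i,l}Q[\delta_l,P_i]\otimes\delta_i\wedge\iota_l\omega.
\]
The two sums cancel, because $\ad_{\delta_i}\omega=\sum_l[\delta_i,\delta_l]\wedge\iota_l\omega$.
\end{proof}

\begin{proposition}\label{prop:resolution}
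The module $\cP_\tau$ is holonomic if and only if $\End(\cP_\tau)$ is finite-dimensional. In this case $\Sp(\tau)$ is a resolution of $\cP_\tau$, and $\bD\cP_\tau\cong\cP_{-\theta-\tau}$.
\end{proposition}

\begin{proof}
Holonomic modules have finite-dimensional endomorphism algebras. Conversely, assume that the vector space $\End(\cP_\tau)=\cP_\tau^G=\cD_V^G/I_\tau^G$ is finite-dimensional. We show that every $H_j=H_j\Sp(\tau)$ is holonomic.

Give $\Sp_j(\tau)$ the Bernstein filtration shifted by $2j$. The graded complex is the Koszul complex of the symbols $\sigma(\delta_i)$, so these annihilate $\Gr H_j$. Let $f\in\C[T^*V]^G$ be homogeneous of positive degree, and lift it to $F\in\cD_V^G$. Some monic polynomial in $F$ lies in $I_\tau^G$. By Lemma \ref{lem:homotopy} its symbol, a power of $f$, also annihilates $\Gr H_j$. Hence $\Gr H_j$ is supported on the intersection $\Lambda$ of the null cone of $T^*V$ with the zero fibre of the moment map.

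The set $\Lambda$ is isotropic. This is well known (compare \cite{Los17}), and we recall the reason. By the Hilbert--Mumford criterion, each component $\Lambda'$ of $\Lambda$ is the closure of some $G\cdot S$, where $S$ is irreducible and lies in the sum of the positive weight spaces of a one-parameter subgroup. For general $y\in S$ we have $T_y\Lambda'=T_y(Gy)+T_yS$. The second summand is isotropic for weight reasons. The first is orthogonal to $T_y\Lambda'$, since the moment map vanishes on $\Lambda'$. So $\dim\Lambda\le n$, and all $H_j$ are holonomic.

It follows that $\Ext^p(H_j,\cD_V)=0$ for $p\ne n$, and therefore
\[
\Ext^n(H_j,\cD_V)=H^{n+j}\Hom(\Sp(\tau),\cD_V).
\]
The complex has length $n$, so $H_j=0$ for $j>0$. Since $\fg$ is unimodular, the case $j=0$ gives the right module $\cD_V/\sum_i(\delta_i-\tau(\delta_i))\cD_V$. Differentiating the identity $h=\det(\delta_1,\dots,\delta_n)$ along $\delta$ shows that $\theta(\delta)=\operatorname{div}\delta+\tr\ad_\delta=\operatorname{div}\delta$. Hence the transpose of $\delta$ is $-\delta-\theta(\delta)$, and the formula for the dual follows.
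\end{proof}

The next two lemmas concern the points whose isotropy group does, respectively does not, contain a non-trivial torus. For a smooth variety $Y$, let $K(Y)$ be the Grothendieck group of holonomic $\cD_Y$-modules. It is free on the classes of simple modules.

\begin{lemma}\label{lem:Euler}
Suppose that $\cP_\tau$ is holonomic. Let $\nu$ be a non-trivial one-parameter subgroup of $G$, and let $i:Y\hookrightarrow V$ be a smooth locally closed subvariety fixed pointwise by $\nu$. Then $[i^+\cP_\tau]=0$ in $K(Y)$.
\end{lemma}

\begin{proof}
It is enough to treat the whole fixed space $Y=V^\nu$. Choose linear coordinates in which $\delta_\nu=\sum_lm_lz_l\partial_{z_l}$ with all $m_l\neq0$, so that $Y=\{z=0\}$. By Proposition \ref{prop:resolution}, $i^+\cP_\tau$ is represented by
\[
C=\Sp(\tau)/(z)\Sp(\tau)=\cD_Y[\partial_z]\otimes\textstyle\bigwedge^\bullet\fg.
\]
Put $\varepsilon=\varepsilon_{\delta_\nu}$. Right multiplication by $\delta_\nu$ acts on $\cD_Y\partial_z^\gamma$ as the scalar $\sum_lm_l\gamma_l$. So by \eqref{eq:Cartan} the $\cD_Y$-linear operator $d\varepsilon+\varepsilon d$ is diagonalizable on $C$. It commutes with $d$ and $\varepsilon$, and its eigenspaces for non-zero eigenvalues are acyclic. We may therefore replace $C$ by the kernel $C^0$ of this operator.

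On $C^0$ the operators $d$ and $\varepsilon$ anticommute, and $\ker\varepsilon=\operatorname{im}\varepsilon$ is a bounded subcomplex $C'$. The exact sequences $0\to C'_j\to C_j^0\to C'_{j+1}\to0$ give a long exact sequence
\[
\cdots\to H_j(C')\to H_j(C^0)\to H_{j+1}(C')\to H_{j-1}(C')\to\cdots.
\]
The modules $H_j(C^0)$ are holonomic, so by increasing induction on $j$ the modules $H_j(C')$ are holonomic too. Taking alternating sums, we get $[C^0]=[C']-[C']=0$.
\end{proof}

For $x\in V$, let $N_x=T_xV/T_x(Gx)$ be the normal representation of the isotropy group $G_x$.

\begin{lemma}\label{lem:orbits}
If $\cP_\tau$ is holonomic, then only finitely many orbits $Gx$ satisfy
\begin{equation}\label{eq:orbit}
\tau(\delta)+\tr(\delta|N_x)=0\qquad\text{for all }\delta\in\fg_x.
\end{equation}
In particular, for all but finitely many orbits the isotropy group contains a non-trivial torus.
\end{lemma}

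\begin{proof}
Let $O=Gx$ satisfy \eqref{eq:orbit}, and let $\cI$ be the ideal of $\overline O$. In a neighbourhood of $O$, the sections of $\mathcal H_O^{\operatorname{codim}O}(\cO_V)$ annihilated by $\cI$ form a line bundle on $O$. An element $\delta\in\fg_x$ acts on its fibre at $x$ by $-\tr(\delta|N_x)$. Since \eqref{eq:orbit} holds at every point of $O$, the operators $\delta-\tau(\delta)$ define a flat connection on this bundle. A local horizontal holomorphic section is a non-zero solution of $\cD_V/(I_\tau+\cD_V\cI)$ at $x$. So $\cP_\tau$ has a quotient with support $\overline O$, and hence a composition factor with this support. There are only finitely many composition factors.

If $G_x$ contains no non-trivial torus, then $\fg_x$ consists of nilpotent matrices, and both terms in \eqref{eq:orbit} vanish.
\end{proof}

\section{Composition factors and universal extensions}\label{sec:Hodge}

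In this section we put a Hodge module structure on $\cP_\tau$. We start with its composition factors.

\begin{proposition}\label{prop:type}
If $\tau$ is real and $\cP_\tau$ is holonomic, then $\cP_\tau$ is of Hodge type.
\end{proposition}

\begin{proof}
Suppose not. Among the supports of the composition factors which are not of Hodge type, choose one, say $Z$, of maximal dimension. It is irreducible and $G$-stable. Let $L_1,\dots,L_r$ be the factors with support $Z$ which are not of Hodge type, repeated according to multiplicity. Choose a smooth, dense, $G$-stable open set $Z^\circ\subset Z$ on which each $L_k$ corresponds to a connection $\cL_k$, and which is disjoint from the supports of the other factors not of Hodge type. We claim:
\begin{itemize}
\item[$(*)$] If $Y\subset Z^\circ$ is smooth, irreducible and locally closed, and $G\cdot Y$ is dense in $Z$, then $\cL_1|_Y$ is not of Hodge type.
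\end{itemize}
Indeed, otherwise the pull-back of $\cL_1$ to $G\times Y$ is of Hodge type, by \eqref{eq:equiv} and because $\tau$ is real. Some locally closed subvariety of $G\times Y$ is finite and \'etale over a dense open set $Z'\subset Z^\circ$. The connection $\cL_1|_{Z'}$ is a direct summand of the direct image of its pull-back to this subvariety, so it is of Hodge type. Then so is $L_1$, which embeds into $\mathcal H^0$ of the direct image of $\cL_1|_{Z'}$ in $V$. This contradiction proves $(*)$.

Taking for $Y$ a point, we see from $(*)$ that $Z$ has no dense orbit. By Lemma \ref{lem:orbits}, a general point of $Z$ is therefore fixed by a non-trivial one-parameter subgroup. Up to the action of $G$ there are only finitely many subspaces $V^\nu$. So there are a non-trivial $\nu$ and a subvariety $i:Y\hookrightarrow V$ as in $(*)$ with $Y\subset V^\nu$. Lemma \ref{lem:Euler} gives
\[
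0=[i^+\cP_\tau]\equiv(-1)^{\operatorname{codim}Z}\sum_{k=1}^r[\cL_k|_Y]
\]
in $K(Y)$, modulo the classes of simple modules of Hodge type. No cancellation is possible in the last sum. Hence $\cL_1|_Y$ is of Hodge type, contradicting $(*)$.
\end{proof}

We need two known properties of monodromic modules. The second rests on a formula of Brylinski \cite{Bry86}; see \cite{CD23,Vir25} for its use in Hodge theory. We recall the arguments, which do not depend on the coefficient field.

\begin{lemma}\label{lem:monodromic}
Let $\zeta=\sum_im_iw_i\partial_{w_i}$, with $m_i\in\Z$, be a vector field on a vector space $W$. Let $N$ be a $\cD_W$-module on which $\zeta$ is locally finite, and which underlies a mixed Hodge module with coefficients in $\Q$, $\R$ or $\C$. Then the following modules underlie mixed Hodge modules with the same coefficients:
\begin{enumerate}
\item the cokernel of the nilpotent part of $\zeta$, which is a $\cD_W$-linear endomorphism of $N$;
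\item the module $\FL(N)$, if all $m_i$ are equal to $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $N=\bigoplus_\alpha N^\alpha$ for the decomposition into generalized eigenspaces of $\zeta$. The pull-back of $N$ under the action $\Gm\times W\to W$ is $N[t^{\pm1}]$, where $w_i$, $\partial_{w_i}$ and $t\partial_t$ act as $t^{-m_i}w_i$, $t^{m_i}\partial_{w_i}$ and $t\partial_t+\zeta$. Its nearby cycle module along $t$ is $\bigoplus_\alpha t^{-\lfloor\operatorname{Re}\alpha\rfloor}N^\alpha\cong N$. Under this isomorphism the logarithm of the unipotent monodromy is a non-zero multiple of the nilpotent part of $\zeta$. Now (H1) gives the first assertion.

For the second, let $C$ be the direct image of $N\boxtimes\cO_{W^\vee}$ under the map $W\times W^\vee\to\C_z\times W^\vee$, $(w,\lambda)\mapsto(\lambda(w),\lambda)$. Then $\FL(N)$ is the cone of $\partial_z-1$ on $C$. The operator $z\partial_z$ is locally finite on the cohomology of $C$. On a holonomic module with this property, $\partial_z-1$ is injective and its cokernel is the total vanishing cycle module. So $\FL(N)\cong\phi_z\mathcal H^0C$, and (H1) applies again.
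\end{proof}

\begin{theorem}\label{thm:projective}
If $\tau$ is real and $\cP_\tau$ is holonomic, then $\cP_\tau$ underlies a complex mixed Hodge module.
\end{theorem}

\begin{proof}
Let $\cE$ be the category of $\cD_V$-modules on which $\fg$ acts locally finitely and semisimply. It contains $\cP_\tau$ and is closed under subquotients. The functor $\Hom(\cP_\tau,-)$ takes the $\tau$-eigenspace of $\fg$, so $\cP_\tau$ is projective in $\cE$.

Consider the quotients $Q=\cP_\tau/R$ which underlie a complex mixed Hodge module and for which $R$ lies in the radical of $\cP_\tau$. The maximal semisimple quotient is one of them, by Proposition \ref{prop:type}. Choose such a $Q$ of maximal length, and suppose that $R\ne0$. Let $L=R/R'$ be a simple quotient of $R$. Fix Hodge module structures on $Q$ and, using Proposition \ref{prop:type} again, on $L$.

The space $H=\Ext^1_{\cD_V}(Q,L)$ is the first cohomology of the complex of mixed Hodge structures $C=R\Gamma(V,R\mathcal{H}om(Q,L))$. By (H1), the natural map
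\[
\Ext^1_{\MHM}(Q,L\otimes H^*)=\Hom_{D^b\mathrm{MHS}}(\C,C\otimes H^*[1])\longrightarrow\Hom_{\mathrm{MHS}}(\C,H\otimes H^*)
\]
is surjective. Lifting the identity of $H$, we see that the universal extension
\[
0\to L\otimes H^*\to\widetilde Q\to Q\to0
\]
underlies a mixed Hodge module. Its connecting map $\Hom(L\otimes H^*,L)\to H$ is bijective. Hence every morphism from $\widetilde Q$ to a simple module factors through $Q$. In other words, $L\otimes H^*$ lies in the radical of $\widetilde Q$.

The action of $\fg$ on $\widetilde Q$ is locally finite, so that of $[\fg,\fg]$ is semisimple. The centre of $\fg$ has a basis of fields $\delta_\nu$ with $\nu$ central. Taking successively the cokernels of their nilpotent parts gives the maximal quotient $Q'$ of $\widetilde Q$ lying in $\cE$. By Lemma \ref{lem:monodromic}, $Q'$ underlies a mixed Hodge module. It maps onto $Q$, and the kernel lies in the radical of $Q'$. By projectivity, $\cP_\tau\to Q$ lifts to a morphism $\cP_\tau\to Q'$, which is then surjective. The maximality of $Q$ forces $Q'=Q$.

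On the other hand, $\cP_\tau/R'$ is an extension of $Q$ by $L$, so it receives a morphism from $\widetilde Q$ over $Q$. As it lies in $\cE$, this morphism factors through $Q'=Q$ and splits the extension. This is impossible, because $R$ lies in the radical of $\cP_\tau$. Hence $R=0$.
\end{proof}

\section{Tautological systems and cyclic coverings}\label{sec:Taut}

Let $\tX=\{h=w_0^n\}\subset\tV$ and $\tX^0=\tX\cap\{w_0\ne0\}$. Write $q:\tV\to V$ for the projection and $\pi:\tX\to V$ for its restriction. The map $\pi$ is finite. It is \'etale over $U$ and bijective over $D$.

\begin{lemma}\label{lem:cover}
Let $\beta$ be a character of $\fg$.
\begin{enumerate}
\item On $\{w_0\ne0\}$, the module $\vM(\beta)$ is the direct image of the connection $\cL_\beta=\pi^+(\cP_\beta|_U)$ on $\tX^0$.
\item There is an isomorphism $q_+\vM(\beta)\cong\bigoplus_{k=1}^n\cP_{\beta+k\theta/n}$.
\item The module $\vM(\beta)$ is holonomic, respectively regular holonomic, if and only if $q_+\vM(\beta)$ is.
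\item If $N$ is a $\cD_{\tV}$-module supported on $\tX$ and $h$ is invertible on $q_+N$, then $w_0$ is invertible on $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $y=h/w_0^n-1$ and $w_1,\dots,w_n$ are \'etale coordinates near $\tX^0$, and $\widetilde\delta(y)=0$. In these coordinates the ideal defining $\vM(\beta)$ is generated by $y$ and the $\delta-\beta(\delta)$. This proves 1.

Let $N$ be supported on $\tX$. The complex $q_+N$ is the cone of $\partial_{w_0}$ on $N$. This operator is injective: if $\partial_{w_0}u=0$ and $(h-w_0^n)^lu=0$, then applying $\partial_{w_0}^{nl}$ gives $u=0$. So $q_+N=N/\partial_{w_0}N$. Now
\[
\cD_{\tV}\big/\big(\partial_{w_0}\cD_{\tV}+\cD_{\tV}(h-w_0^n)\big)=\bigoplus_{k=1}^n\cD_V\,w_0^{k-1}.
\]
Modulo $\partial_{w_0}\cD_{\tV}$ we have $w_0^{k-1}\cdot w_0\partial_{w_0}\equiv-kw_0^{k-1}$. Hence right multiplication by $\widetilde\delta$ acts on the $k$-th summand as right multiplication by $\delta-k\theta(\delta)/n$. This proves 2.

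The functions $w_0$ and $h$ have the same zeros on $\tX$, so $q_+R\Gamma_{\{w_0=0\}}N\cong R\Gamma_D\,q_+N$. On complexes supported on $\{0\}\times V$, the functor $q_+$ is Kashiwara's equivalence. This proves 4. It also proves 3, because $\vM(\beta)[w_0^{-1}]$ is regular holonomic by 1.
\end{proof}

\begin{theorem}\label{thm:main}
For a reductive linear free divisor and a character $\beta$ of $\fg$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\cM(\beta)$ underlies a complex mixed Hodge module.
\item[(b)] $\vM(\beta)$ underlies a complex mixed Hodge module.
\item[(c)] $\beta$ is real and $\cM(\beta)$ is holonomic.
\item[(d)] $\beta$ is real and $\End(\cP_{\beta+k\theta/n})$ is finite-dimensional for $k=1,\dots,n$.
\end{enumerate}
If $G$ has finitely many orbits, these conditions hold for every real $\beta$.
\end{theorem}

\begin{proof}
The Euler fields act locally finitely on $\vM(\beta)$ and on $\cM(\beta)$, so (a) and (b) are equivalent by Lemma \ref{lem:monodromic}. Since $\FL$ preserves holonomicity, (c) and (d) are equivalent by Lemma \ref{lem:cover} and Proposition \ref{prop:resolution}. If (b) holds, then $\cL_\beta$ is unitary by (H3), so $\beta$ is real and (c) holds.

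Assume (d). By Theorem \ref{thm:projective}, each summand $\cP_{\beta+k\theta/n}$ of $q_+\vM(\beta)$ underlies a complex mixed Hodge module. Its restriction to $U$ has rank one. After tensoring with a one-dimensional complex Hodge structure, we may assume that this restriction is a variation of type $(0,0)$. Let $P$ be the direct sum of these $n$ Hodge modules.

By Lemma \ref{lem:cover}, $\vM(\beta)$ is regular holonomic. It corresponds to a perverse sheaf $F$ on $\tX$, and $\pi_*F$ underlies $P$. The adjunction morphism $\pi^*\pi_*F\to F$ is an isomorphism on $\pi^{-1}(D)$, by proper base change. On $\tX^0$ it is the shift by $n$ of a surjection of unitary local systems. Let $\mathcal K$ be the kernel of this surjection, and let $j:\tX^0\hookrightarrow\tX$ be the inclusion. We obtain a distinguished triangle
\[
j_!\mathcal K[n]\longrightarrow\pi^*\pi_*F\longrightarrow F\xrightarrow{+1}.
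\]
The first arrow is adjoint to the inclusion $\mathcal K[n]\to j^*\pi^*\pi_*F$. Since $j^*\pi^*P$ is a variation of type $(0,0)$, every local subsystem is a subvariation. Thus this inclusion is a morphism of Hodge modules, and the first arrow lifts to a morphism $j_!\mathcal K[n]\to\pi^*P$ in $D^b\MHM(\tX,\C)$. The cone of the lift has underlying complex isomorphic to $F$. As $F$ is perverse, this cone is a mixed Hodge module, which proves (b).

Finally, the characteristic variety of any $\cP_\tau$ lies in the union of the conormal bundles of the orbits. So $\cP_\tau$ is holonomic if there are finitely many of them.
\end{proof}

\section{Strong Euler homogeneity and rational structures}\label{sec:Euler}

From now on $D$ is strongly Euler homogeneous. Then every $x\in D$ is fixed by a one-parameter subgroup $\nu$ with $\theta(\delta_\nu)\ne0$, since a non-trivial character of $G_x^\circ$ is non-trivial on a maximal torus. For $\alpha\in\C$ we write $\cP_\alpha$ instead of $\cP_{\alpha\theta}$.

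We use two results on $b_h$. Its roots are negative rational numbers, and the modules
\[
\cB_\alpha=\cD_V[s]h^s/(s-\alpha)\cD_V[s]h^s
\]
are holonomic \cite{Kas76}. For a reductive linear free divisor, the roots are symmetric about $-1$ \cite{GS10}.

Let $\cT$ be the kernel of the surjection
\[
\cD_V[s]\Big/\sum_{\delta\in\fg}\cD_V[s](\delta-s\theta(\delta))\longrightarrow\cD_V[s]h^s.
\]
It is finitely generated over $\cD_V[s]$ and supported on $D$. Since $\cD_V[s]h^s$ has no $\C[s]$-torsion, there are exact sequences
\begin{equation}\label{eq:T}
0\to\cT/(s-\alpha)\cT\to\cP_\alpha\to\cB_\alpha\to0.
\end{equation}

\begin{proposition}\label{prop:Xi}
The action of $s$ on $\cT$ has a minimal polynomial. Its set of roots $\Xi$ is contained in $\Q$ and is stable under $\alpha\mapsto-1-\alpha$. The module $\cP_\alpha$ is holonomic if and only if $\alpha\notin\Xi$, and then $\cP_\alpha=\cB_\alpha$.
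\end{proposition}

\begin{proof}
Let $\alpha\notin\Q$ and $N=\cT/(s-\alpha)\cT$. For $x\in D$, choose $\nu$ fixing $x$ with $\theta(\delta_\nu)\ne0$, and restrict \eqref{eq:equiv} along $\nu$ to $\Gm\times\{x\}$. For each cohomology space $H$ of the derived fibre of $N$ at $x$, we get
\[
\cO_{\Gm}\otimes H\cong\cO_{\Gm}t^{\alpha\theta(\delta_\nu)}\otimes H.
\]
The exponent is not an integer, so $H=0$. By Kashiwara's equivalence and generic freeness, a non-zero coherent $\cD_V$-module has a non-zero derived fibre at a general point of its support. Hence $N=0$.

By generic freeness again, $\cT[1/p]$ is free over $\C[s,1/p]$ for some non-zero $p\in\C[s]$. Specializing at an irrational $\alpha$ with $p(\alpha)\ne0$, we find $\cT[1/p]=0$. So a power of $p$ annihilates $\cT$. Consequently $s-\alpha$ is bijective on $\cT$ for $\alpha\notin\Xi$, and it is neither injective nor surjective for $\alpha\in\Xi$. This shows that $\Xi\subset\Q$, and by \eqref{eq:T} that $\cP_\alpha=\cB_\alpha$ for $\alpha\notin\Xi$.

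Conversely, let $\cP_\alpha$ be holonomic. Form the Spencer complex $\Sp(s\theta)$ over $\cD_V[s]$, and consider the exact sequence
\[
0\to\Sp(s\theta)\xrightarrow{\,s-\alpha\,}\Sp(s\theta)\to\Sp(\alpha\theta)\to0.
\]
Proposition \ref{prop:resolution} gives $H_1\Sp(\alpha\theta)=0$. So $s-\alpha$ is injective on $H_0\Sp(s\theta)\supset\cT$, and $\alpha\notin\Xi$. The symmetry of $\Xi$ follows from the duality statement of the same proposition.
\end{proof}

\begin{lemma}\label{lem:B}
Let $\alpha\notin\Xi$.
\begin{enumerate}
\item If $b_h(\alpha-l)\ne0$ for all integers $l\ge1$, then $\cP_\alpha\cong\cO_V(*D)h^\alpha$.
\item If $b_h(\alpha-1)=0$, then $\cP_\alpha$ has a non-zero submodule supported on $D$.
\item For every integer $m\ge0$, the space $\Hom(\cP_{\alpha+m},\cP_\alpha)$ is spanned by the morphism $1\mapsto h^m$, which is an isomorphism on $U$. In particular, $\cP_\alpha$ is indecomposable.
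\end{enumerate}
\end{lemma}

\begin{proof}
We have $\cP_\alpha=\cB_\alpha$, and the first two statements are classical. The shift $s\mapsto s+1$ induces maps $\cB_{\gamma+1}\to\cB_\gamma$. Their kernel and cokernel are those of $s-\gamma$ on $\cD_V[s]h^s/\cD_V[s]h^{s+1}$, a module on which $s$ has minimal polynomial $b_h$. This gives 2. It also gives 1, since $\varinjlim_l\cB_{\alpha-l}=\cO_V(*D)h^\alpha$.

A morphism as in 3 is given by an element of $\cB_\alpha$ which transforms under $G$ like the class of $h^{s+m}$. As $G$ is reductive, it lifts to such an element of $\cD_V[s]h^s\subset\cO_V(*D)[s]h^s$. Since $U$ is an orbit, the lift lies in $\C[s]h^{s+m}$.
\end{proof}

\begin{theorem}\label{thm:rational}
The system $\cM(\beta_0)$ is holonomic if and only if $\beta_0$ lies outside the finite set
\[
E=\{n\alpha-k\mid\alpha\in\Xi,\ 1\le k\le n\}\subset\Q,
\]
which is empty under (SK). For $\beta_0\in\Z\setminus E$, the following are equivalent.
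\begin{enumerate}
\item[(a)] $\beta_0<c$ or $\beta_0\ge-2n-c$.
\item[(b)] $\cM(\beta_0)$ underlies a rational mixed Hodge module.
\item[(c)] $\cM(\beta_0)$ underlies a real mixed Hodge module.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $P(\beta_0)=q_+\vM(\beta_0)=\bigoplus_{k=1}^n\cP_{(\beta_0+k)/n}$. The description of $E$ follows from Lemma \ref{lem:cover} and Proposition \ref{prop:Xi}. Under (SK) there are finitely many orbits, so $E=\emptyset$. Now let $\beta_0\in\Z\setminus E$. By Proposition \ref{prop:resolution},
\begin{equation}\label{eq:dual}
\bD P(\beta_0)\cong P(-2n-1-\beta_0).
\end{equation}

Assume (a). If $\beta_0<c$, then $h$ is invertible on $P(\beta_0)$ by Lemma \ref{lem:B}(1). So $w_0$ is invertible on $\vM(\beta_0)$ by Lemma \ref{lem:cover}. The connection $\cL_{\beta_0\theta/n}=\cO_{\tX^0}w_0^{\beta_0}$ is trivial. Hence $\vM(\beta_0)$ is the direct image of $\cO_{\tX^0}$, and it underlies a rational mixed Hodge module. If $\beta_0\ge-2n-c$, we use duality, as in \cite{GS25}. The map $q$ is proper on $\tX$, so $q_+\bD\vM(\beta_0)\cong P(-2n-1-\beta_0)$, and the preceding argument applies to $\bD\vM(\beta_0)$. In both cases Lemma \ref{lem:monodromic} gives (b). Clearly (b) implies (c).

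Assume (c), and suppose that $c\le\beta_0<-2n-c$. By Lemma \ref{lem:monodromic}, $P(\beta_0)$ underlies a real mixed Hodge module, and so does its dual. We use only this property. By \eqref{eq:dual} we may therefore assume that $-n\le\beta_0<-2n-c$. All exponents $(\beta_0+k)/n$ are then greater than $-1$. The number $r=-2-c/n$ is a root of $b_h$ by symmetry, so it is negative. Thus $\beta_0<nr<\beta_0+n$, and $r$ is one of the exponents.

The module $P(\beta_0)$ is isomorphic to its conjugate, and its $n$ summands are indecomposable. By the Krull--Schmidt theorem, $\overline{\cP_r}\cong\cP_{r'}$ for one of the exponents $r'$. The monodromy around a smooth point of $D$ shows that $r+r'\in\Z$. As $r,r'>-1$, we get $r'=\alpha+m$ with $\alpha=-1-r\notin\Xi$ and an integer $m\ge0$.

Since $\alpha-1=c/n$ is a root of $b_h$, Lemma \ref{lem:B}(2) yields a simple submodule $L\subset\cP_\alpha$ supported on $D$. Then $\bD L$ is a quotient of $\bD\cP_\alpha\cong\cP_r$. By Proposition \ref{prop:type} and (H2) we have $L\cong\overline{\bD L}$, so $L$ is a quotient of $\overline{\cP_r}\cong\cP_{\alpha+m}$. The composition $\cP_{\alpha+m}\to L\to\cP_\alpha$ is non-zero and vanishes on $U$. This contradicts Lemma \ref{lem:B}(3).
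\end{proof}

\noindent\textbf{Remark:} For the $\star_3$-quiver discussed in \cite{NS19}, condition (SK) holds, $n=6$, and the roots of $b_h$ are $-4/3$, $-1$ and $-2/3$. So $\cM(\beta_0)$ underlies a complex mixed Hodge module for every real $\beta_0$. It underlies a rational one for every integer except $-8,-7,-6,-5$.
\medskip

Under a weak quasi-homogeneity condition, of the kind considered in \cite{GMS11}, the set $E$ can be located using $b_h$ alone.

\begin{proposition}\label{prop:bound}
Suppose that every $x\in D$ is fixed by a one-parameter subgroup $\nu$ of $G$ with $\theta(\delta_\nu)>0$ whose weights on $N_x$ are non-negative. Let $\rho$ be the largest root of $b_h$, so that $-2-\rho$ is the smallest. Then $\Xi\subset[-1-\rho,\rho]$, and hence $E\subset[\,n(-2-\rho),\,n\rho)$.
\end{proposition}

\begin{proof}
By the symmetry of $\Xi$, it suffices to show that $\alpha\le\rho$ for $\alpha\in\Xi$. By Proposition \ref{prop:resolution}, $\End(\cP_\alpha)$ is infinite-dimensional, so some non-zero endomorphism vanishes on $U$. Its image is a module $N=\cD_Vu$ supported on $D$, with $\delta u=\alpha\theta(\delta)u$ for all $\delta\in\fg$.

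Let $Z$ be a component of the support of $N$, with ideal $\cI$, and let $N_0\subset N$ consist of the sections annihilated by $\cI$. Let $k$ be maximal such that $\cI^ku\ne0$ at the generic point of $Z$. Take a general point $x\in Z$. Near $x$ we have $\cI^ku\subset N_0$, and generic freeness of $N_0$ gives $\cI^ku\not\subset\mathfrak m_xN_0$. By Rosenlicht's theorem on rational quotients, $G_x$ acts trivially on $T_xZ/T_x(Gx)$.

Choose $\nu$ as in the statement, and choose $\nu$-homogeneous local coordinates $(y,z)$ centred at $x$ with $Z=\{z=0\}$. Then $\delta_\nu=\sum_ia_iy_i\partial_{y_i}+\sum_lm_lz_l\partial_{z_l}$, where $m_l\ge0$ and $\sum_lm_l=\tr(\delta_\nu|N_x)$. Pick $\gamma$ with $|\gamma|=k$ such that $u'=z^\gamma u\notin\mathfrak m_xN_0$. We have
\[
\Big(\alpha\theta(\delta_\nu)+\sum_l\gamma_lm_l\Big)u'=\delta_\nu u'\equiv-\Big(\sum_lm_l\Big)u'\pmod{\mathfrak m_xN_0}.
\]
Hence $-\alpha\ge\tr(\delta_\nu|N_x)/\theta(\delta_\nu)$.

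Let $W\subset V$ be a $\nu$-stable complement to $T_x(Gx)$. The map $G\times W\to V$, $(g,w)\mapsto g(x+w)$, is smooth at $(1,0)$. It pulls $h$ back to a unit times $h(x+w)$. This polynomial is weighted homogeneous of degree $\theta(\delta_\nu)$, for non-negative weights with sum $\tr(\delta_\nu|N_x)$. So the log canonical threshold of $h$ is at most $\tr(\delta_\nu|N_x)/\theta(\delta_\nu)$ \cite[Proposition 8.13]{Kol97}. This threshold equals $-\rho$ \cite[Theorem 10.6]{Kol97}, and we conclude that $\alpha\le\rho$.
\end{proof}

\noindent\textbf{Example:} Let $V$ be the space of $3\times4$ matrices, and let $h$ be the product of the four maximal minors. This is the linear free divisor of the $\star_4$-quiver. Here $n=12$, and $G$ is the image of $\mathrm{Gl}_3\times\Gm^4$.

We first compute $\rho$. Let $\mathcal Q$ be the universal quotient bundle on $\mathbb P^3$. The total space of $\Hom(\mathcal Q,\C^3)$ maps properly and birationally to $V$. The Jacobian of this map is the determinant $\Delta$ of a generic $3\times3$ matrix, and $h$ pulls back to $\Delta^4$ times the product of the coordinates of $\mathbb P^3$. Since $\Delta$ has log canonical threshold $1$, we get $\rho=-1/2$. By symmetry, $c=-18$.

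The hypothesis of Proposition \ref{prop:bound} holds. If $x$ has rank at most two, let $\nu$ fix a plane containing the columns of $x$ and scale a complementary line. Then all weights on $V$ are $0$ or $1$, and $\theta(\delta_\nu)=4$. If $x\in D$ has rank three, then three of its columns span a plane. Let $\nu$ act on $\C^3$ by fixing this plane and scaling the line through the remaining column, and let it also multiply that column by the inverse scalar. The minors then have weights $1,0,0,0$, and the differentials of those vanishing at $x$ span $N_x^*$. Hence $\Xi\subset\{-1/2\}$.

Now let the columns of $x$ be pairwise independent and span a plane. Their cross-ratio distinguishes infinitely many orbits. The algebra $\fg_x=\{A\in\mathfrak{gl}_3\mid Ax=0\}$ is spanned by nilpotent matrices and the first $\delta_\nu$ above. For the latter, $\theta(\delta_\nu)=4$ and $\tr(\delta_\nu|N_x)=4-2=2$. So \eqref{eq:orbit} holds for $\tau=-\theta/2$, and $\cP_{-1/2}$ is not holonomic by Lemma \ref{lem:orbits}.

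Thus $\Xi=\{-1/2\}$ and $E=\{-18,\dots,-7\}$. For these twelve values $\cM(\beta_0)$ is not holonomic. It underlies a complex mixed Hodge module for every other real $\beta_0$, and a rational one for every other integer.
\medskip

\noindent\textbf{Remark:} One question is left open. By Theorem \ref{thm:main}, the system $\cM(\beta_0)$ of an arbitrary reductive linear free divisor underlies a complex mixed Hodge module for all integers $\beta_0<c$ exactly when it is holonomic for all of them. We have not proved this holonomicity in general. Strong Euler homogeneity gives it up to finitely many exceptions, and the hypothesis of Proposition \ref{prop:bound} gives it for all $\beta_0$ below $n$ times the smallest root of $b_h$.

\end{document}
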